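# COUNTING THE ZEROS OF PARABOLIC S.P.D.E.'S WITH REFLECTION BY LOCAL AVERAGES

Claude

*Autonomous unpublished manuscript*

Dalang, Mueller and Zambotti showed that the stochastic heat equation with reflection ($\delta=3$) or with drift $(\delta-1)(\delta-3)/(8u^3)$ ($\delta>3$) never has more than $4/(\delta-2)$ zeros at one time. We give a short proof that uses no modulus of continuity for the solution. We also prove their lower bounds without comparison to a Gaussian string. Both arguments are sharp: $k$ simultaneous zeros occur with positive probability if and only if $k(\delta-2)<4$, as these authors conjectured.

**1. Introduction.** Let $u\ge0$ solve one of the following stochastic partial differential equations (s.p.d.e.'s) on $[0,1]$, with zero boundary values:

$$
\frac{\partial u}{\partial t}=\frac12\frac{\partial^2u}{\partial x^2}+\frac{c}{u^3}+\frac{\partial^2W}{\partial t\,\partial x},\qquad c=\frac{(\delta-1)(\delta-3)}8,\quad\delta>3, \tag{1.1}
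$$

$$
\frac{\partial u}{\partial t}=\frac12\frac{\partial^2u}{\partial x^2}+\eta+\frac{\partial^2W}{\partial t\,\partial x},\qquad c=0,\quad\delta=3. \tag{1.2}
$$

Here $W$ is a Brownian sheet, and $\eta$ is a nonnegative measure carried by the zero set of $u$. Equation (1.2) is due to Nualart and Pardoux [11], and (1.1) to Zambotti [15]. Our subject is the number of points of $(0,1)$ at which $u_t$ can vanish.

Dalang, Mueller and Zambotti [3] proved that this number never exceeds $4/(\delta-2)$. They also showed that one zero is possible when $\delta\le5$, and three when $\delta=3$. They conjectured that the largest possible number is the largest integer strictly below $4/(\delta-2)$. The lecture notes [16] give a general account of these equations.

The upper bound in [3] is a first moment estimate on a space–time grid. The difficult part is to get from a zero of $u$ to a small value at a grid point. This is done with Hölder estimates that are uniform in a penalization. For $\delta>3$ these estimates need positive boundary values, so a localization to random subintervals follows. Further Hölder estimates for reflected equations appear in [4] and [7]. In the stationary case, time increments can also be controlled by the Lyons–Zheng decomposition, as in [9].

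We avoid this step by not asking for a small value at a prescribed point. Since the drift is nonnegative, a zero at $(t,x)$ forces the *average* of $u_{t-r^2}$ over an interval of length $r$ around $x$ to be at most of order $\sqrt r$. Since $u$ is nonnegative, it is then equally small on half of that interval. The probability of this is read off from the invariant law by Fubini's theorem. The covering, the use of the invariant law and the idea of discarding the drift all come from [3], where the last serves to bound time increments from below. Our contribution is to apply that idea to averages.

The lower bounds in [3] are transferred by a capacity inequality from the Gaussian string of Mueller and Tribe [10]. This requires an integer dimension. We use instead a second moment estimate for $u$ itself, valid for every $\delta$. It combines a variance bound of Kipnis–Varadhan type [8] with Poincaré inequalities on dyadic cells, in the manner of the multiscale argument of Gonçalves and Jara [6] for particle systems.

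Section 2 contains the statements and the background we use. The upper bound of [3] is proved in Sections 3 and 4, and the lower bound in Sections 5 and 6. Section 7 treats the equality case, which is not needed for the theorems of [3].

**2. Main results.** Let $C^+$ be the set of continuous nonnegative functions on $[0,1]$ that vanish at $0$ and $1$. For $\delta\ge3$ and $\bar u\in C^+$, let $u$ be the unique continuous nonnegative solution of (1.1) or (1.2) with $u_0=\bar u$. Throughout, $k\ge1$ is an integer.

THEOREM 2.1. *If $k(\delta-2)>4$, then for every $\bar u\in C^+$, almost surely there is no $t>0$ at which $u_t$ has $k$ distinct zeros in $(0,1)$.*

THEOREM 2.2. *If $k(\delta-2)<4$, then for every $\bar u\in C^+$ and $0<t_1<t_2$, with positive probability there is $t\in[t_1,t_2]$ at which $u_t$ has $k$ distinct zeros in $(0,1)$.*

THEOREM 2.3. *The conclusion of Theorem 2.1 also holds if $k(\delta-2)=4$.*

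The cases $k=1,\dots,5$ of Theorem 2.1 give parts (a)–(e) of Theorem 2.1 of [3]. Theorem 2.2 contains Theorem 2.2 of [3]. Together, the three theorems prove both conjectures in Section 2 of [3], which to our knowledge were open.

We use the following three standard facts. Let $g_t(x,y)$ be the Dirichlet heat kernel of $\frac12\partial_x^2$ on $[0,1]$, write $g_t$ also for the associated operator, and set

$$
S_t(x):=\int_0^t\!\!\int_0^1g_{t-s}(x,y)\,W(ds,dy).
$$

(A) *Construction* [11, 15]. Almost surely, $u$ is the pointwise limit, as $\epsilon\downarrow0$ and then $\lambda\downarrow0$, of the continuous solutions of

$$
z_t=g_t\bar u+\int_0^tg_{t-s}f(z_s)\,ds+S_t,\qquad f(r):=\frac{r^-}{\epsilon}+\frac{c}{\lambda+(r^+)^3}. \tag{2.1}
$$

The function $f$ is nonnegative, nonincreasing and Lipschitz. In particular, almost surely,

$$
u_t(x)\ge g_tu_0(x)+S_t(x)\qquad\text{for all }t,x. \tag{2.2}
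$$

(B) *Invariant law* [13–15]. The process $(u_t)$ is Markov. The law $\mu$ of the $\delta$-dimensional Bessel bridge from $0$ to $0$ over $[0,1]$ is invariant and reversible for it. Its semigroup $(P_t)$ on $L^2(\mu)$ is associated with the closure of the form

$$
\mathcal D(F,F)=\frac12\int\|\nabla F\|_H^2\,d\mu,\qquad F\in C_b^1(H),\quad H:=L^2(0,1).
$$

The *stationary solution* is the one for which $u_0$ has law $\mu$ and is independent of $W$. Theorem 2.1 uses only the invariance of $\mu$.

(C) *Bessel bridges* ([12], Chapter XI). Set

$$
q_t(a,b):=t^{-\delta/2}e^{-(a^2+b^2)/(2t)}\Lambda(ab/t),\qquad\Lambda(z):=z^{1-\delta/2}I_{\delta/2-1}(z),
$$

where $I_\nu$ is the modified Bessel function. By its power series, $\Lambda$ is continuous, positive and nondecreasing on $[0,\infty)$. For the Bessel bridge from $z_0$ to $z_{k+1}$ over $[y_0,y_{k+1}]$, the values at interior points $y_1<\dots<y_k$ have joint density

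$$
\frac{\prod_{i=0}^kq_{y_{i+1}-y_i}(z_i,z_{i+1})}{q_{y_{k+1}-y_0}(z_0,z_{k+1})}\prod_{i=1}^kz_i^{\delta-1}. \tag{2.3}
$$

Given these values, the $k+1$ pieces are independent Bessel bridges. The law of a bridge is weakly continuous in its endpoint values.

**3. Local averages and the stationary solution.** Fix disjoint compact intervals $I_1,\dots,I_k\subset(0,1)$ of positive length, and define the closed random set

$$
\mathcal T:=\{t\ge0:\ u_t\text{ has a zero in each of }I_1,\dots,I_k\}.
$$

Constants $C$ may depend on $\delta$, $k$ and these intervals. Let $X$ have law $\mu$. When $y_i\in I_i$ and $z_i\le1$, the factors $q$ in (2.3) are bounded away from $0$ and $\infty$, by compactness. Hence

$$
C^{-1}\epsilon^{k\delta}\le\mathbb P\big(X(y_i)\le\epsilon,\ i=1,\dots,k\big)\le C\epsilon^{k\delta},\qquad y_i\in I_i,\quad0\le\epsilon\le1. \tag{3.1}
$$

The upper bound trivially extends to $\epsilon>1$.

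PROPOSITION 3.1. *For the stationary solution, all $s\ge0$ and all sufficiently small $r>0$,*

$$
\mathbb P\big(\mathcal T\cap[s,s+r^2]\ne\varnothing\big)\le Cr^{k(\delta-2)/2}.
$$

PROOF. By stationarity, we may take $s=r^2$. Fix intervals $J_i\subset I_i$ of length $r$. Let $A$ be the event that, for some $t\in[r^2,2r^2]$, $u_t$ has a zero in each $J_i$. Each $I_i$ is covered by $C/r$ such intervals, so it suffices to show that $\mathbb P(A)\le Cr^{k\delta/2}$.

*Step* 1. We record two estimates for the linear equation. Let $G_t$ be the centered Gaussian density of variance $t$. For $x,y\in J_i$, $t\in[r^2,2r^2]$ and small $r$, the reflection principle gives

$$
g_t(x,y)\ge G_t(x-y)-G_t(x+y)-G_t(2-x-y)\ge\frac1{10r}. \tag{3.2}
$$

Indeed, the first term exceeds $1/(6r)$, and the other two tend to $0$ uniformly.

Next, the sine expansion of $S$ gives the usual bound

$$
\mathbb E|S_t(x)-S_{t'}(x')|^2\le C\sum_{n\ge1}\min\big(n^{-2},|t-t'|+|x-x'|^2\big)\le C\big(|t-t'|^{1/2}+|x-x'|\big).
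$$

The Gaussian field $r^{-1/2}S_{r^2t}(\min J_i+rx)$ on $[0,2]\times[0,1]$ obeys the same bound and vanishes at $t=0$. By Kolmogorov's criterion, every moment of its supremum norm is bounded uniformly in $r$ and $J_i$. Therefore

$$
M:=20\max_i\sup_{t\le2r^2,\ x\in J_i}|S_t(x)|\qquad\text{satisfies}\qquad\mathbb E[M^{k\delta}]\le Cr^{k\delta/2}. \tag{3.3}
$$

*Step* 2. Suppose that $u_t(x)=0$ for some $t\in[r^2,2r^2]$ and $x\in J_i$. By (2.2), (3.2) and $u_0\ge0$,

$$
\frac1r\int_{J_i}u_0(y)\,dy\le10\,g_tu_0(x)\le-10\,S_t(x)\le\frac M2 .
$$

So $u_0\le M$ on a subset of $J_i$ of measure at least $r/2$. On $A$ this holds for every $i$, whence

$$
\mathbf 1_A\le\Big(\frac2r\Big)^k\int_{J_1\times\dots\times J_k}\mathbf 1\{u_0(y_i)\le M,\ i=1,\dots,k\}\,dy.
$$

Now $u_0$ has law $\mu$ and is independent of $M$. Taking expectations and using (3.1) and (3.3), we get

$$
\mathbb P(A)\le C\,\mathbb E[M^{k\delta}]\le Cr^{k\delta/2}.\qquad\square
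$$

**4. Proof of Theorem 2.1.** It remains to change the initial condition. Fix $0<t_1<t_2$. Let $p(\bar u)$ be the probability that the solution started from $\bar u$ has $k$ distinct zeros in $(0,1)$ at some time in $[t_1,t_2]$. For the stationary solution, this probability is $\int p\,d\mu$.

LEMMA 4.1. *If $p$ vanishes at one point of $C^+$, then it vanishes identically.*

We first finish the proof of the theorem. Let $k(\delta-2)>4$ and let $u$ be stationary. Cover $[t_1,t_2]$ by $O(r^{-2})$ intervals of length $r^2$. Proposition 3.1 gives

$$
\mathbb P\big(\mathcal T\cap[t_1,t_2]\ne\varnothing\big)=O\big(r^{k(\delta-2)/2-2}\big)\longrightarrow0\qquad\text{as }r\downarrow0.
$$

Any $k$ distinct zeros lie in disjoint intervals $I_1,\dots,I_k$ with rational endpoints, so $\int p\,d\mu=0$. By Lemma 4.1, $p\equiv0$. Letting $t_1\downarrow0$ and $t_2\uparrow\infty$ proves Theorem 2.1. $\square$

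The lemma could be drawn from known absolute continuity results, but a direct proof is short. It is a one-sided form of coupling by change of measure [1, 17].

PROOF OF LEMMA 4.1. Suppose that $p(\bar v)=0$, and let $\bar u\in C^+$. Set

$$
h_t:=t_1^{-1}\mathbf 1_{\{t<t_1\}}\,g_t\bar v,\qquad\varphi_t:=g_t\bar v-\int_0^tg_{t-s}h_s\,ds=(1-t/t_1)^+g_t\bar v\ge0.
$$

By the Cameron–Martin theorem, $W'(t,x):=W(t,x)+\int_0^t\int_0^xh_s(y)\,dy\,ds$ is a Brownian sheet under an equivalent probability.

Let $z$ solve (2.1) with data $(\bar v,W)$, and let $z'$ solve it with data $(\bar u,W')$. Put $D:=z'-z+\varphi$. Then

$$
D_t=g_t\bar u+\int_0^tg_{t-s}\big[f(z'_s)-f(z_s)\big]\,ds.
$$

Since $f$ is nonincreasing and Lipschitz, $f(z')-f(z)=\theta(\varphi-D)$ for a function $\theta$ with $0\le\theta\le L:=\operatorname{Lip}f$. Thus $\tilde D_t:=e^{Lt}D_t$ solves

$$
\tilde D_t=g_t\bar u+\int_0^tg_{t-s}\big[(L-\theta_s)\tilde D_s+e^{Ls}\theta_s\varphi_s\big]\,ds.
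$$

All coefficients are nonnegative, so $D\ge0$ by Picard iteration. Hence $z'_t\ge z_t$ for $t\ge t_1$.

By (A), the limiting solutions satisfy $u'_t\ge u_t\ge0$ for $t\ge t_1$. At these times every zero of $u'_t$ is a zero of $u_t$. Since $p(\bar v)=0$, the event that $u'$ has $k$ distinct zeros at some time in $[t_1,t_2]$ is null under both probabilities. This says that $p(\bar u)=0$. $\square$

**5. The Bessel bridge given its dyadic values.** In this section, $X$ is the coordinate process under $\mu$, and $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to $L^2(\mu)$. A *cell of level $n$* is an interval $[j2^{-n},(j+1)2^{-n}]\subset[0,1]$. Let $\mathcal G_n:=\sigma(X(j2^{-n}):0\le j\le2^n)$. Given $\mathcal G_n$, the restrictions of $X$ to these cells are independent Bessel bridges.

LEMMA 5.1. *For all $\epsilon>0$ and $x\in(0,1)\setminus2^{-n}\mathbb Z$,*

$$
\phi_n(x):=\epsilon^{-\delta}\,\mathbb P(X(x)\le\epsilon\mid\mathcal G_n)\le C\operatorname{dist}(x,2^{-n}\mathbb Z)^{-\delta/2}.
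$$

PROOF. Let $[x-s,x+t]$ be the cell containing $x$, and let $a,b$ be the values of $X$ at its ends. Put $\sigma^2:=st/(s+t)\ge\frac12\min(s,t)$. By (2.3), the conditional density of $X(x)$ is proportional to

$$
z^{\delta-1}e^{-z^2/(2\sigma^2)}\,\Lambda(az/s)\Lambda(bz/t).
$$

The last two factors are nondecreasing in $z$, so removing them can only increase the normalized mass of $[0,\epsilon]$. Without them, that mass is at most $C(\epsilon/\sigma)^\delta$. $\square$

LEMMA 5.2. *For every $F$ in the domain of $\mathcal D$,*

$$
\|F-\mathbb E[F\mid\mathcal G_n]\|\le2^{-n}\,\mathcal D(F,F)^{1/2}.
$$

PROOF. We use the Brascamp–Lieb inequality ([2], Theorem 4.1) in the following form. Suppose that a probability measure on a Euclidean space has a log-concave density with respect to a Gaussian measure whose covariance is at most $\sigma^2$ times the identity. Then it satisfies $\operatorname{Var}F\le\sigma^2\,\mathbb E|\nabla F|^2$.

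By closure, we may take $F\in C_b^1(H)$. Let $\nu$ be the concatenation of independent Bessel bridges on the cells of level $n$, with prescribed values at the grid points. It suffices to prove

$$
\operatorname{Var}_\nu F\le\frac{4^{-n}}6\int\|\nabla F\|_H^2\,d\nu. \tag{5.1}
$$

By weak continuity, we may assume that all the prescribed values, including those at $0$ and $1$, are positive.

Let $\gamma$ be the concatenation of Brownian bridges with the same values. A centered Brownian bridge over an interval of length $\ell$ has mean squared $L^2$ norm $\ell^2/6$. By Cauchy–Schwarz on each cell and independence, the covariance of $\gamma$ on $H$ is at most $4^{-n}/6$ times the identity.

By Girsanov's theorem and Itô's formula, the Bessel process on $[0,\ell]$ started at $a>0$ has density

$$
\mathbf 1_{\{\min\omega>0\}}\Big(\frac{\omega(\ell)}a\Big)^{(\delta-1)/2}\exp\Big(-c\int_0^\ell\omega^{-2}\Big)
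$$

with respect to Brownian motion. Conditioning on endpoints shows that $d\nu/d\gamma$ is proportional to $e^{-U}$, where $U(\omega):=c\int_0^1\omega^{-2}$ if $\min\omega>0$, and $U(\omega):=\infty$ otherwise. The function $U$ is convex, since $c\ge0$.

For $N>n$, let $\omega^N$ be the piecewise linear interpolation of $\omega$ at level $N$. Under $\gamma$ it is a finite-dimensional Gaussian vector. It is a conditional expectation of $\omega$, so it obeys the same covariance bound. By Brascamp–Lieb, (5.1) holds for the law of $\omega^N$ reweighted by $e^{-U(\omega^N)}$.

Finally, $\omega^N\to\omega$ uniformly, and $e^{-U(\omega^N)}\to e^{-U(\omega)}$ outside the $\gamma$-null set $\{\min\omega=0\}$. Bounded convergence gives (5.1). $\square$

**6. Proof of Theorem 2.2.** By Lemma 4.1, it is enough to show that $\mathbb P(\mathcal T\cap[t_1,t_2]\ne\varnothing)>0$ for the stationary solution and one choice of intervals. The hypothesis forces $k\le3$, so we may take the cells $I_i:=[(2i-1)/8,\,2i/8]$ of level $3$. Let

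$$
K_i:=\{x\in I_i:\ \operatorname{dist}(x,2^{-n}\mathbb Z)\ge n^{-2}2^{-n}\text{ for all }n\ge3\}.
$$

The proportion of $I_i$ that has been removed is at most $2\sum_{n\ge3}n^{-2}<1$, so $K_i$ has positive measure. For $0<\epsilon\le1$, define

$$
\Phi(X):=\prod_{i=1}^k\epsilon^{-\delta}\int_{K_i}\mathbf 1\{X(x)\le\epsilon\}\,dx,\qquad Z:=\int_{t_1}^{t_2}\Phi(u_t)\,dt.
$$

Constants below may depend on $t_1$ and $t_2$, but not on $\epsilon$ or $n$. By (3.1), $\mathbb EZ\ge C^{-1}$. We shall prove that $\mathbb EZ^2\le C$.

*Step* 1. We show that $\Phi_n:=\mathbb E[\Phi\mid\mathcal G_n]$ satisfies

$$
\|\Phi_n\|\le Cn^{k\delta/2}\,2^{nk(\delta-2)/4},\qquad n\ge3. \tag{6.1}
$$

By conditional independence, $\Phi_n=\prod_i\int_{K_i}\phi_n(x)\,dx$, and the $k$ factors are independent given $\mathcal G_3$. By Lemma 5.1, $\phi_j\le Cj^\delta2^{j\delta/2}$ on $K_i$ for every $j\ge3$.

For $x,y\in K_i$, let $j\in\{3,\dots,n\}$ be the first level at which $x$ and $y$ lie in different cells, with $j=n$ if there is no such level. Then

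$$
\mathbb E[\phi_n(x)\phi_n(y)\mid\mathcal G_j]=\phi_j(x)\phi_j(y).
$$

This is trivial if $j=n$, and follows from the independence of the cells otherwise. Therefore

$$
\mathbb E[\phi_n(x)\phi_n(y)\mid\mathcal G_3]\le Cj^\delta2^{j\delta/2}\,\phi_3(y)\le Cj^\delta2^{j\delta/2}.
$$

The pairs with a given value of $j$ satisfy $|x-y|\le2^{1-j}$, so they have measure at most $C2^{-j}$. Hence

$$
\mathbb E\Big[\Big(\int_{K_i}\phi_n(x)\,dx\Big)^2\,\Big|\,\mathcal G_3\Big]\le C\sum_{j=3}^nj^\delta2^{j(\delta-2)/2}\le Cn^\delta2^{n(\delta-2)/2}.
$$

Multiplying over $i$ gives (6.1).

*Step* 2. Let $F:=\int_0^\infty e^{-t}P_t\Phi\,dt$. The resolvent identity reads

$$
R^2:=\langle\Phi,F\rangle=\mathcal D(F,F)+\|F\|^2.
$$

By martingale convergence, $\Phi_n\to\Phi$ in $L^2(\mu)$. Moreover, $\langle\Phi_n,F\rangle=\langle\Phi_{n+1},\mathbb E[F\mid\mathcal G_n]\rangle$. Telescoping and applying Lemma 5.2, we obtain

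$$
R^2=\langle\Phi_3,F\rangle+\sum_{n\ge3}\big\langle\Phi_{n+1},F-\mathbb E[F\mid\mathcal G_n]\big\rangle\le R\Big(\|\Phi_3\|+\sum_{n\ge3}2^{-n}\|\Phi_{n+1}\|\Big).
$$

Since $k(\delta-2)<4$, the series is bounded uniformly in $\epsilon$, by (6.1). Thus $R\le C$. By stationarity and $\Phi\ge0$,

$$
\mathbb EZ^2\le2(t_2-t_1)\int_0^{t_2-t_1}\langle\Phi,P_t\Phi\rangle\,dt\le CR^2\le C.
$$

*Step* 3. By Cauchy–Schwarz, $\mathbb P(Z>0)\ge(\mathbb EZ)^2/\mathbb EZ^2\ge C^{-1}$. On $\{Z>0\}$, the random variable

$$
\Theta:=\min_{t\in[t_1,t_2]}\ \max_i\ \min_{x\in I_i}u_t(x)
$$

is at most $\epsilon$. Letting $\epsilon\downarrow0$ gives $\mathbb P(\Theta=0)\ge C^{-1}$. The minima are attained because $u$ is continuous, so $\mathcal T$ meets $[t_1,t_2]$ on this event. $\square$

**7. Proof of Theorem 2.3.** Let $k(\delta-2)=4$. As in Section 4, it suffices to show that, for the stationary solution and any intervals $I_i$, almost surely $\mathcal T\cap(0,1)=\varnothing$. We first show that $\mathcal T$ is locally finite. We then use a direct form of the classical principle that semipolar sets of a symmetric process are almost surely avoided ([5], Section 4.1).

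*Step* 1. Let $N_n$ count the intervals $[j/n,(j+1)/n]$, $0\le j<n$, that meet $\mathcal T$. Proposition 3.1 with $r^2=1/n$ gives $\mathbb EN_n\le C$ for large $n$. The cardinality of $\mathcal T\cap[0,1]$ is at most $\liminf_nN_n$, so it is integrable by Fatou's lemma. By stationarity,

$$
Y:=\sum_{t\in\mathcal T,\ t>0}e^{-t}
$$

is integrable as well.

*Step* 2. Let $\Psi(\bar u)$ be the expectation of $Y$ when $u_0=\bar u$. Let $(\mathcal F_s)$ be the completed filtration generated by $u_0$ and $W$. By the martingale representation theorem, $m_s:=\mathbb E[Y\mid\mathcal F_s]$ has a continuous version. By the Markov property, almost surely, for all rational $s\in[0,1]$,

$$
\Psi(u_s)=e^sm_s-e^s\sum_{t\in\mathcal T\cap(0,s]}e^{-t}. \tag{7.1}
$$

The right-hand side is a continuous function minus a nondecreasing one. So, almost surely,

$$
\limsup_{\rho\downarrow0}\ \sup\big\{\Psi(u_{s'})-\Psi(u_s):\ s,s'\in\mathbb Q\cap[0,1],\ 0<s'-s<\rho\big\}\le0.
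$$

By reversibility, $(u_{1-s})_{0\le s\le1}$ has the same law as $(u_s)_{0\le s\le1}$. The same inequality therefore holds with $-\Psi$ in place of $\Psi$, and $s\mapsto\Psi(u_s)$ is almost surely uniformly continuous on $\mathbb Q\cap[0,1]$.

But the right-hand side of (7.1) jumps by $-1$ at every point of $\mathcal T\cap(0,1)$. Hence this set is almost surely empty. $\square$
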